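\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Metric dimension reduction in Orlicz and Bochner spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an Orlicz space $L_\Phi[0,1]$ admits bi-Lipschitz dimension reduction if and only if it is reflexive. The positive direction is almost isometric and holds for functions with values in an arbitrary Banach space $E$. For example, if $1<p<\infty$, then any $n$ points of $L_p(E)$ embed with distortion $1+\e$ into $\ell_p^d(E)$, where
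$$\log d\le C(p,\e)(\log n)^{\frac{p+1}{2p}}.$$
Consequently, all reflexive mixed-norm spaces admit dimension reduction. The proof uses a random multiscale decomposition which skips the scales of large entropy. In the opposite direction, we show that a Banach lattice which admits dimension reduction is superreflexive, and that this condition is not sufficient: dimension reduction fails in the superreflexive Orlicz sequence space generated by $t^2\log(1/t)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Metric dimension reduction}
A map $f$ between metric spaces has distortion at most $D$ if, for some $\sigma>0$, it multiplies every distance by a factor in $[\sigma,D\sigma]$. As in \cite{Nao18,Esk21}, an infinite-dimensional Banach space $Y$ is said to \emph{admit bi-Lipschitz dimension reduction} if there are $D\geq1$ and $k_n=n^{o(1)}$ such that every $n$-point subset of $Y$ embeds with distortion at most $D$ into a subspace of $Y$ of dimension at most $k_n$. The embeddings need not be linear. All spaces below are real.

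Johnson and Lindenstrauss \cite{JL84} proved that Hilbert space has this property with $k_n=O(\log n)$, and asked what happens in other spaces. Johnson and Naor \cite{JN10} obtained the same bound for the $2$-convexified Tsirelson space. The property fails in $\ell_\infty$ \cite{Mat96}, in $\ell_1$ \cite{BC05,LN04} and in the trace class \cite{NPS20}. For $L_p$ with $1<p<\infty$, Eskenazis \cite{Esk21} proved a theorem with additive error for incompressible sets, and the problem was recently settled in a preprint of OpenAI \cite{OAI26}. There it is shown that distortion $1+\e$ is attainable in dimension $\exp(C(p,\e)(\log n)^{\gamma})$, where $\gamma=2-p$ if $p<2$ and $\gamma=1-2/p$ if $p>2$. Naor and Ren \cite{NR26} showed that dimension $O(\log n)$ does not suffice when $p>2$.

In this list the positive examples are superreflexive and the negative ones are not. It is natural to ask how far this pattern extends.

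\begin{question}\label{q:main}
Which Banach spaces admit bi-Lipschitz dimension reduction? Is the property governed by superreflexivity?
\end{question}

We answer Question \ref{q:main} for Orlicz function spaces. For general Banach lattices we show that superreflexivity is necessary but not sufficient.

\subsection{Dimensionality in function spaces}
A Young function is a convex increasing function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(1)=1$. Given a Banach space $(E,|\cdot|)$, the space $L_\Phi(E)$ consists of the strongly measurable functions $x:[0,1]\to E$ for which
\[
\|x\|=\inf\Big\{\lambda>0:\ \int_0^1\Phi\big(|x(\theta)|/\lambda\big)\,\mathrm d\theta\le1\Big\}<\infty .
\]
We write $L_\Phi=L_\Phi(\R)$. It is classical (see \cite{RR91}) that $L_\Phi$ is reflexive exactly when, after passing to an equivalent Orlicz norm, there are $1<p\le q<\infty$ such that
\begin{equation}\label{eq:growth}
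\forall\ s\ge0,\ t\ge1,\qquad t^p\Phi(s)\le\Phi(ts)\le t^q\Phi(s).
\end{equation}
Our main result is the following theorem. It makes no assumption on $E$.

\begin{theorem}[Dimension reduction in Orlicz--Bochner spaces]\label{thm:main}
Fix $1<p\le q<\infty$ and $\e\in(0,1)$, and let $\Phi$ satisfy \eqref{eq:growth}. For every $n\ge2$ there is a partition of $[0,1]$ into at most
\begin{equation}\label{eq:size}
\exp\Big(C(p,q,\e)(\log n)^{\frac{p+1}{2p}}\Big)
\end{equation}
intervals with the following property. For every Banach space $E$ and all $x_1,\dots,x_n\in L_\Phi(E)$, there are $y_1,\dots,y_n\in L_\Phi(E)$, constant on each of these intervals, such that
\[
\forall\ i,j\in\{1,\dots,n\},\qquad \|x_i-x_j\|\le\|y_i-y_j\|\le(1+\e)\|x_i-x_j\| .
\]
\end{theorem}

For $\Phi(t)=t^p$ and $E=\R$, this gives a new proof of the $n^{o(1)}$ bound of \cite{OAI26}. Our exponent is smaller than the one in \cite{OAI26} when $p>5$ and larger when $p<5$, and we do not claim that it is optimal.

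On each interval of the partition, the functions $y_i$ take at most $n$ values in $E$. If $E$ admits dimension reduction, we may reduce these values separately on each interval. This yields a permanence principle.

\begin{corollary}\label{cor:perm}
If $\Phi$ satisfies \eqref{eq:growth} and $E$ admits bi-Lipschitz dimension reduction, then so does $L_\Phi(E)$. In particular, $L_{p_1}(L_{p_2}(\cdots L_{p_m}))$ admits it for all $p_1,\dots,p_m\in(1,\infty)$, with distortion arbitrarily close to $1$.
\end{corollary}

\subsection{Method of proof}
As in \cite{Esk21}, the dimension is ultimately reduced by sampling in the spirit of Maurey's empirical method \cite{Pis81}, which requires control on the sizes of the sampled functions. We therefore first split each function into pieces so that, for all pairs $x,y$ simultaneously, the $i$-th piece carries the part of $(x-y)/\|x-y\|$ whose magnitude is about $e^{iT}$. The pieces are then merged by Poisson sampling, and the final dimension is $e^{O(T)}$. The use of slowly varying cutoffs in the magnitude, followed by Poisson sampling, comes from \cite{OAI26}.

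The difficulty is that truncated increments are not the increments of any map. In \cite{OAI26} this is repaired by a linear projection which has norm $O(\log n)$ on $L_\infty$ and is a contraction on $L_2$. The second property is the source of the subpolynomial bound, and it is not available for general $E$.

We replace the projection by an explicit nonlinear construction. Each point is approached by a random chain of centers, and each step of the chain is assigned to a piece according to a running maximum of the normalized steps. The resulting error is controlled by a maximal function, through an estimate of Kalton--Peck type \cite{KP79}. The chain skips the scales at which the volume of balls grows quickly. Few scales are skipped because volume ratios telescope, as in \cite{FRT04,KLMN05}. The key point is to normalize the steps by a clock which stops during the skipped scales. The delay of this clock is then absorbed by the width $T$ of the cutoffs.

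\subsection{Impossibility of dimension reduction}
The converse to Theorem \ref{thm:main} holds in all Banach lattices. Its proof adapts the uniform convexity argument of Lee and Naor \cite{LN04}.

\begin{theorem}[Impossibility without superreflexivity]\label{thm:lattice}
Let $Y$ be a Banach lattice which is not superreflexive and let $D\ge1$. There is $c>0$ such that, for arbitrarily large $n$, some $n$-point subset of $Y$ does not embed with distortion $D$ into any subspace of $Y$ of dimension less than $n^c$.
\end{theorem}

\begin{corollary}\label{cor:orlicz}
An Orlicz space $L_\Phi$ admits bi-Lipschitz dimension reduction if and only if it is reflexive.
\end{corollary}

Sampling needs sets of small measure, and this turns out to be essential. In the Orlicz sequence space $\ell_\Phi$, defined by the counting measure on $\N$, atoms create a second obstruction.

\begin{theorem}[Impossibility in a superreflexive space]\label{thm:seq}
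Let $p\in(1,2]$ and let $\Phi$ be a Young function such that
\begin{equation}\label{eq:regular}
\forall\ t\in(0,1],\quad\lim_{s\to0}\frac{\Phi(ts)}{\Phi(s)}=t^p\qquad\text{and}\qquad\limsup_{s\to0}\frac{\Phi(s)}{s^p}=\infty .
\end{equation}
Then the conclusion of Theorem \ref{thm:lattice} holds for $Y=\ell_\Phi$ and every $D\ge1$.
\end{theorem}

The function $\Phi(t)=t^2(1+\frac12\log_+(1/t))$ satisfies both \eqref{eq:growth} and \eqref{eq:regular}. Thus $\ell_\Phi$ is a superreflexive space with a symmetric basis in which dimension reduction fails. By contrast, $L_\Phi(0,\infty)$ admits dimension reduction: apply Theorem \ref{thm:main} after rescaling a bounded interval to $[0,1]$, which does not change $p$ or $q$. So the property does not pass to $1$-complemented sublattices. The sets in Theorem \ref{thm:seq} have aspect ratio bounded in terms of $\Phi$ and $D$. Hence, for each power and all sufficiently small $\e$, the unit ball of $\ell_\Phi$ also fails the $\e$-isometric dimension reduction of \cite{Esk21}. We leave open the classification of all Orlicz sequence spaces.

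\section{Proof of Theorem \ref{thm:main}}

In this section, constants in $O(\cdot)$ depend only on $p,q$, while constants in $\lesssim$ and $O_\e(\cdot)$ may also depend on $\e$. It suffices to achieve distortion $1+O(\e)$ for small $\e$. We treat sets of at most $n$ points, so we may assume that $n$ is large in terms of $p,q,\e$. We may also assume that $q\ge2$ and, by density, that the points are simple functions. Put
\[
L=\log n,\qquad S=\lceil1/\e\rceil,\qquad k=L^{\frac{p-1}{2p}},\qquad T=C_0L^{\frac{p+1}{2p}},\qquad W_i=e^{iT},
\]
where $C_0=C_0(p,q,\e)\ge1$ will be chosen large. Note that
\begin{equation}\label{eq:balance}
kL^{1/p}=L/k=T/C_0 .
\end{equation}

We call $\int\Phi(|f|)$ the \emph{modular} of $f$. By \eqref{eq:growth}, it lies between $\|f\|^p$ and $\|f\|^q$. In particular, the modular is $1+O(\e)$ if and only if the norm is. Since $\Phi(\max_j a_j)\le\sum_j\Phi(a_j)$, it also follows that
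\begin{equation}\label{eq:upper}
\big\|\max_j|f_j|\big\|\le\Big(\sum_j\|f_j\|^p\Big)^{1/p}.
\end{equation}
We use $|\cdot|$ also for the norm of $\ell_1(E)$, and $\|\cdot\|$ for that of $L_\Phi(\ell_1(E))$. Finally, define
\[
\psi=(\psi_i)_{i\ge0}:[0,\infty)\to\ell_1,\qquad \psi_i(s)=\big(1-|s/T-i|\big)_+ .
\]
This map is $(2/T)$-Lipschitz and satisfies $\sum_i\psi_i=1$.

\subsection{Splitting increments according to their magnitude}
The aspect ratio of a finite metric space is its diameter divided by its least positive distance. The following proposition is the core of the proof.

\begin{proposition}\label{prop:split}
Let $X\subseteq L_\Phi(E)$ be a set of at most $n$ simple functions with aspect ratio at most $n^{40S}$. There are $K=e^{O_\e(T)}$, independent of $X$ and $E$, and a map $G=(G_i)_{i\ge0}:X\to L_\Phi(\ell_1(E))$ with finitely many nonzero coordinates, such that the following holds. For distinct $x,y\in X$, write $d=\|x-y\|$ and $v=|x-y|/d$. Then
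\begin{equation}\label{eq:approx}
\big\|G(x)-G(y)-\psi(\log_+v)\otimes(x-y)\big\|\le\e d,
\end{equation}
and
\begin{equation}\label{eq:flat}
\sup_{i,\theta}\frac{|G_i(x)-G_i(y)|(\theta)}{W_i}\le Kd,\qquad
\sum_{i\ge0}\frac{\Phi(W_i)}{W_i}\int_0^1|G_i(x)-G_i(y)|\le Kd .
\end{equation}
\end{proposition}

To construct $G$, rescale so that $\operatorname{diam}X=1/k$. Set $r_j=2^{-j}$ and $J=\lceil40S\log_2n\rceil\lesssim L$. For $x\in X$ let
\[
Z_j(x)=\sum_{z\in X}e^{-k\|x-z\|/r_j},\qquad\text{so that}\qquad n\ge Z_0(x)\ge\dots\ge Z_J(x)\ge1 .
\]
Let $\PP_x$ be the law of independent random elements $\omega_1,\dots,\omega_J$ of $X\cup\{*\}$ with
\[
\PP_x\{\omega_j=z\}=\frac{e^{-k\|x-z\|/r_j}}{Z_j(x)+e^{-k}Z_{j-1}(x)},\qquad
\PP_x\{\omega_j=*\}=\frac{e^{-k}Z_{j-1}(x)}{Z_j(x)+e^{-k}Z_{j-1}(x)} .
\]
We say that scale $j$ is \emph{skipped} if $\omega_j=*$, and denote by $N$ the number of skipped scales.

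\begin{lemma}\label{lem:chain}
For all $x,y\in X$ and $j\in\{1,\dots,J\}$:
\begin{enumerate}
\item[(i)] each value of $\omega_j$ has $\PP_y$-probability at most $e^{2k\|x-y\|/r_j}$ times its $\PP_x$-probability;
\item[(ii)] $\PP_x\{\omega_j\ne*\text{ and }\|x-\omega_j\|\ge sr_j\}\le e^{1-s/2}$ for $s\ge2$;
\item[(iii)] $\E_xe^{kN/2}\le2n$, and hence $\E_xN\lesssim L/k$ and $\E_x4^N\le e^{O(L/k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the triangle inequality. The points at distance at least $sr_j$ from $x$ contribute at most $e^{-ks/2}Z_{j-1}(x)$ to $Z_j(x)$. The probability in (ii) is therefore at most $e^{k(1-s/2)}$. Finally, independence gives
\[
\E_xe^{kN/2}\le\prod_{j=1}^J\Big(1+e^{-k/2}\frac{Z_{j-1}(x)}{Z_j(x)}\Big)\le(1+e^{-k/2})^J\,\frac{Z_0(x)}{Z_J(x)}\le2n,
\]
and the rest of (iii) is Jensen's inequality.
\end{proof}

Let $j_1<j_2<\cdots$ be the scales which are not skipped, and put $c_t=\omega_{j_t}$. Let $j_0=0$, and let $c_0$ be a fixed point of $X$. The index $t$ is the clock mentioned in the introduction. The quantity
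\begin{equation}\label{eq:clock}
\vartheta_t=2^tr_{j_t}\in[2^{-N},1]
\end{equation}
is nonincreasing in $t$. Put $\delta_t=c_t-c_{t-1}$. The following definitions are pointwise on $[0,1]$. Set $A_0=1$ and
\[
A_t=\begin{cases}A_{t-1}&\text{if }2^t|\delta_t|\le A_{t-1}/8,\\ 2^{t+4}|\delta_t|&\text{otherwise.}\end{cases}
\]
Thus $2^t|\delta_t|\le A_t/8$ for all $t\geq1$, and $A_t$ at least doubles whenever it changes. For $w\in E$ and $x\in X$, define
\[
\Gamma_t(w)=\psi\big(\log\max\{A_t,2^t|w|\}\big)\otimes w,\qquad
H_t(x)=\sum_{s=1}^t\Gamma_{s-1}(\delta_s)+\Gamma_t(x-c_t).
\]
Write $H^{(j)}=H_t$, where $t$ is the last index with $j_t\le j$. The map $H^{(j)}$ depends only on $\omega_1,\dots,\omega_j$. We take
\[
G(x)=\E_xH^{(J)}(x).
\]
Only finitely many of its coordinates are nonzero, because the points of $X$ are bounded functions.

For all $w,w'\in E$ we have
\begin{equation}\label{eq:KP}
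\big|\Gamma_t(w)-\Gamma_t(w')-\psi\big(\log\max\{A_t,2^t|w|,2^t|w'|\}\big)\otimes(w-w')\big|\le\frac2T|w-w'| .
\end{equation}
Indeed, if $|w|\ge|w'|$, the left side is at most $\frac2T|w'|\log(|w|/|w'|)\le\frac2T(|w|-|w'|)$.

The next lemma is deterministic. It bounds the errors of all the scales together by a single maximal function.

\begin{lemma}\label{lem:max}
For $x\in X$, let $a_x=1+\max_{t\ge0}|x-c_t|/r_{j_t}$. Then, pointwise on $[0,1]$,
\[
A_t\lesssim a_x,\qquad |H_t(x)-H_{t-1}(x)|\lesssim\frac{|x-c_t|}{T},\qquad
\sum_{t\ge1}\frac{|H_t(x)-H_{t-1}(x)|}{r_{j_t}}\lesssim\frac{a_x}T .
\]
\end{lemma}

\begin{proof}
Put $u_t=x-c_t$, so that $\delta_t=u_{t-1}-u_t$. By \eqref{eq:clock} we have $2^t|u_t|\le a_x$, which gives the first estimate. Next,
\begin{equation}\label{eq:step}
H_t(x)-H_{t-1}(x)=\Gamma_t(u_t)-\big(\Gamma_{t-1}(u_{t-1})-\Gamma_{t-1}(\delta_t)\big).
\end{equation}
Both $\max\{A_t,2^t|u_t|\}$ and $\max\{A_{t-1},2^{t-1}|u_{t-1}|,2^{t-1}|\delta_t|\}$ are within absolute constant factors of $\max\{A_{t-1},2^t|\delta_t|,2^t|u_t|\}$. The second estimate therefore follows from \eqref{eq:KP} and the Lipschitz bound for $\psi$.

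For the third estimate, set
\[
\mu_t=2^t\max\{|u_{t-1}|,|u_t|\},\qquad b_t=\max\big\{|u_{t-1}|/r_{j_{t-1}},\ |u_t|/r_{j_t}\big\}\le a_x .
\]
Call $t$ a \emph{jump} if $A_t>A_{t-1}$. Call $t$ \emph{active} if it is a jump or if $\mu_t>A_t$. If $t$ is not active, all three terms of \eqref{eq:step} carry the same factor $\psi(\log A_t)$, and \eqref{eq:step} vanishes. It thus suffices to show that each dyadic interval contains $b_t$ for only $O(1)$ active indices $t$.

An active $t$ satisfies $A_t\le32\mu_t$. Moreover, summing the inequalities $|\delta_h|\le2^{-h}A_l/8$ over $i\le h\le l$ gives
\begin{equation}\label{eq:mu}
\forall\ 1\le i\le l,\qquad \mu_i\le2^{i-l}\mu_l+A_l/4 .
\end{equation}
Suppose that $s<t$ are active and $b_t\le2b_s$. Since $\vartheta$ is nonincreasing,
\[
\mu_t\le2\vartheta_sb_t\le4\vartheta_sb_s\le4\mu_s .
\]
Hence $A_i\le128\mu_s$ for $i\in[s,t]$, and \eqref{eq:mu} gives $\mu_i\le36\mu_s$ in the same range. Applying \eqref{eq:mu} with $i=s$, we get $A_l\ge3\mu_s$ for all $l\in[s+8,t]$. So $(s+8,t]$ contains at most five jumps. If $i\in(s+8,t-8]$ and there is no jump in $[i,i+8]$, then
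\[
\mu_i\le\tfrac{36}{256}\mu_s+\tfrac14A_i<A_i,
\]
and $i$ is not active. Thus $[s,t]$ contains $O(1)$ active indices, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
By \eqref{eq:upper}, Lemma \ref{lem:chain}(ii) and Minkowski's inequality,
\begin{equation}\label{eq:a}
\big(\E_x\|a_x\|^{2q}\big)^{1/(2q)}\lesssim L^{1/p}.
\end{equation}
Fix $x\ne y$ and choose $m\in\{0,\dots,J\}$ with $kd\le r_m<2kd$. Decompose
\[
G(x)-G(y)=U_x-U_y+V+V',
\]
where
\[
U_z=\E_z\big[H^{(J)}(z)-H^{(m)}(z)\big],\quad V=(\E_x-\E_y)H^{(m)}(x),\quad V'=\E_y\big[H^{(m)}(x)-H^{(m)}(y)\big].
\]
Lemmas \ref{lem:chain}(ii) and \ref{lem:max} give $\|U_x\|+\|U_y\|\lesssim r_m/T\lesssim kd/T$.

To estimate $V$, let $\PP_j$ be the product law of $(\omega_1,\dots,\omega_m)$ whose first $j$ factors come from $\PP_x$ and whose other factors come from $\PP_y$. By Lemma \ref{lem:chain}(i), we have $\PP_j\le e^4\PP_m$ and $|\PP_j-\PP_{j-1}|\lesssim(kd/r_j)\PP_j$. Since $H^{(j-1)}(x)$ has the same mean under $\PP_j$ and $\PP_{j-1}$, we obtain pointwise
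\begin{equation}\label{eq:hybrid}
|V|\lesssim\sum_{j=1}^m\frac{kd}{r_j}\,\E_x\big|H^{(m)}(x)-H^{(j-1)}(x)\big|
\lesssim kd\;\E_x\sum_{t\ge1}\frac{|H_t(x)-H_{t-1}(x)|}{r_{j_t}} .
\end{equation}
The same inequality holds for each coordinate separately. Lemma \ref{lem:max} and \eqref{eq:a} now give $\|V\|\lesssim kL^{1/p}d/T$.

For $V'$, let $t$ be the last index with $j_t\le m$, so that $r_m\le2^{-t}\le2^Nr_m$. Then
\begin{equation}\label{eq:mainterm}
H^{(m)}(x)-H^{(m)}(y)=\Gamma_t(x-c_t)-\Gamma_t(y-c_t).
\end{equation}
The function $M=\max\{A_t,2^t|x-c_t|,2^t|y-c_t|\}$ satisfies
\[
\max\big\{1,\ 2^{-N-2}v/k\big\}\le M\lesssim a_y+v .
\]
Using $v\log(1+a_y/v)\le a_y$, we deduce that $v\,|\log M-\log_+v|\lesssim v(N+k)+a_y$. Therefore \eqref{eq:KP} yields
\[
\big\|V'-\psi(\log_+v)\otimes(x-y)\big\|\lesssim\frac dT\,\E_y\big[N+k+\|a_y\|\big]\lesssim\frac dT\Big(\frac Lk+kL^{1/p}\Big).
\]
None of the implicit constants depends on $C_0$. By \eqref{eq:balance}, a large enough $C_0$ gives \eqref{eq:approx}.

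It remains to prove \eqref{eq:flat}. The $i$-th coordinate of $\Gamma_t(w)$ has norm at most $2^{-t}e^TW_i$, and it vanishes unless $e^T\max\{A_t,2^t|w|\}\ge W_i$. For $z\in\{x,y\}$ put $f_z=Ce^T(a_z+v)$, where $C$ is a large absolute constant. By \eqref{eq:step} and \eqref{eq:clock}, the $i$-th coordinate of $H_t(z)-H_{t-1}(z)$ has norm
\[
\lesssim 2^Nr_{j_t}e^TW_i\one_{\{f_z\ge W_i\}}.
\]
The same bound, with $r_m$ in place of $r_{j_t}$ and with $z=y$, holds for \eqref{eq:mainterm}. Inserting these bounds in $U_x,U_y,V'$ and in \eqref{eq:hybrid}, we find that
\[
|G_i(x)-G_i(y)|\lesssim Jke^Td\,W_i\sum_{z\in\{x,y\}}\E_z\big[2^N\one_{\{f_z\ge W_i\}}\big].
\]
The first part of \eqref{eq:flat} follows from Lemma \ref{lem:chain}(iii). For the second, the numbers $\Phi(W_i)$ grow geometrically, so
\[
\int_0^1\sum_i\Phi(W_i)\one_{\{f_z\ge W_i\}}\lesssim\int_0^1\Phi(f_z)\le(1+\|f_z\|)^q .
\]
Finally, $\E_z[2^N(1+\|f_z\|)^q]\le e^{O_\e(T)}$ by the Cauchy--Schwarz inequality, Lemma \ref{lem:chain}(iii) and \eqref{eq:a}.
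\end{proof}

\subsection{Dimension reduction for sets of polynomial aspect ratio}
We now sample the pieces $G_i$. Since $\Phi$ is not homogeneous, two pieces can be merged only if $\Phi$ has nearly the same shape at the two magnitudes. There are, however, only $e^{O_\e(T)}$ possible shapes.

\begin{proposition}\label{prop:sample}
There is a partition $\mathcal P$ of $[0,1]$ into $e^{O_\e(T)}$ intervals, independent of $X$ and $E$, with the following property. Every set $X$ as in Proposition \ref{prop:split} admits a map $F$ into the $\mathcal P$-measurable functions of $L_\Phi(E)$ such that $\|F(x)-F(y)\|=(1+O(\e))\|x-y\|$ for all $x,y\in X$.
\end{proposition}

\begin{proof}
For a pair $x\ne y$ and a map $g$ on $X$, write $\Delta g=|g(x)-g(y)|/\|x-y\|$. Let $i_0=O_\e(1)$ be an integer to be fixed below. For each $a\in\{1,\dots,S\}$, divide $\{0,1,2,\dots\}$ into the initial block $I_a=\{0,\dots,i_0+a\}$ and consecutive blocks of length $S$. Let $\mathcal I$ be the family of all the non-initial blocks, over all $a$, and put $G_I=\sum_{i\in I}G_i$. We claim that
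\begin{equation}\label{eq:modular}
\frac1S\sum_{a=1}^S\int_0^1\Phi(\Delta G_{I_a})+\frac1S\sum_{I\in\mathcal I}\int_0^1\Phi(\Delta G_I)=1+O(\e).
\end{equation}
The left side is a modular on a disjoint union of weighted copies of $[0,1]$. As $\Phi$ is superadditive, forming block sums is a contraction from $L_\Phi(\ell_1(E))$ into the corresponding Orlicz space. At each $\theta$, the vector $\psi(\log_+v)$ is supported on two consecutive indices, and these lie in different blocks for at most one $a$. So the block sums of $\psi(\log_+v)\otimes(x-y)/d$ have modular in $[1-1/S,1]$. Now \eqref{eq:modular} follows from \eqref{eq:approx}.

Put $\Phi_i(t)=\Phi(W_it)/\Phi(W_i)$. For $I\in\mathcal I$, abbreviate $W_I=W_{\max I}$ and $\Phi_I=\Phi_{\max I}$. Discard the blocks with $G_I\equiv0$. Equip $[0,1]\times\mathcal I$ with the finite measure $\nu$ which is $S^{-1}\Phi(W_I)\,\mathrm d\theta$ on the $I$-th copy, and let $h(x)(\theta,I)=G_I(x)(\theta)/W_I$. With $w=\Delta h$, the second sum in \eqref{eq:modular} equals $\int\Phi_I(w)\,\mathrm d\nu$. After replacing $K$ by $Se^{qST}K$, which does not depend on $i_0$, we obtain from \eqref{eq:flat} that
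\begin{equation}\label{eq:w}
w\le K\qquad\text{and}\qquad\int w\,\mathrm d\nu\le K .
\end{equation}

Let $K_1=(K/\e)^{1/(p-1)}$. The functions $s\mapsto\log\Phi_i(e^s)$ are $q$-Lipschitz and vanish at $0$. Hence the indices $i\ge0$ fall into $Q\le K^{O_\e(1)}$ classes, such that the functions $\Phi_i$ in one class agree on $[1/K_1,K_1]$ up to a factor $1+\e$. For each class $\tau$ that contains an index greater than $i_0$, let $i(\tau)$ be the least such index. Write $\Phi_\tau=\Phi_{i(\tau)}$ and $W_\tau=W_{i(\tau)}$, and let $\nu_\tau$ be the restriction of $\nu$ to the blocks with $\max I\in\tau$. Where $w<1/K_1$, we have $\Phi_i(w)\le w^p\le\e w/K$ for every $i$. Thus
\begin{equation}\label{eq:types}
\sum_\tau\int\Phi_\tau(w)\,\mathrm d\nu_\tau=\int\Phi_I(w)\,\mathrm d\nu+O(\e).
\end{equation}

For $\kappa\in(0,1)$, let $\Pi_\tau$ be a Poisson process with intensity $\kappa\nu_\tau$, and set
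\[
\xi_\tau(x)=\sum_{\zeta\in\Pi_\tau}h(x)(\zeta)\in E .
\]
Let $M$ be the largest of the values $w(\zeta)$ with $\zeta\in\Pi_\tau$, and let $R$ be the sum of the others. Both are zero if $\Pi_\tau$ is empty. We have $|\Delta\xi_\tau-M|\le R$ and $0\le\sum_\zeta\Phi_\tau(w(\zeta))-\Phi_\tau(M)\le\Phi_\tau(R)$. Distinguishing the cases $R\le\e M$ and $R>\e M$, we get from \eqref{eq:growth} that
\begin{equation}\label{eq:collision}
\Big|\Phi_\tau(\Delta\xi_\tau)-\sum_\zeta\Phi_\tau(w(\zeta))\Big|\le O(\e)\sum_\zeta\Phi_\tau(w(\zeta))+O_\e(1)\Phi_\tau(R).
\end{equation}
By \eqref{eq:w}, $\E e^{(M+R)/K}=\exp(\kappa\int(e^{w/K}-1)\,\mathrm d\nu_\tau)\le e^2$. Consequently,
\begin{equation}\label{eq:moments}
\forall\ s\ge1,\qquad\big(\E(M+R)^s\big)^{1/s}=O(sK).
\end{equation}
Also $R^2\le\sum_{\zeta\ne\zeta'}w(\zeta)w(\zeta')$, so $\E R^2\le(\kappa K)^2$. H\"older's inequality then gives
\[
\E\Phi_\tau(R)\le\E R^{\min\{p,2\}}+(\E R^2)^{3/4}(\E R^{4q-6})^{1/4}\lesssim\kappa^{\min\{p,3/2\}}K^q .
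\]
The mean of $\sum_\zeta\Phi_\tau(w(\zeta))$ is $\kappa\int\Phi_\tau(w)\,\mathrm d\nu_\tau$. Since $p>1$, \eqref{eq:types} and \eqref{eq:collision} show that for some $\kappa=K^{-O_\e(1)}$,
\begin{equation}\label{eq:poisson}
\frac1\kappa\sum_\tau\E\Phi_\tau(\Delta\xi_\tau)=\int\Phi_I(w)\,\mathrm d\nu+O(\e).
\end{equation}
Neither $Q$ nor $\kappa$ depends on $i_0$. We now fix $i_0=O_\e(1)$ such that $Q/(\kappa W_{i_0})\le\e$.

Let $B\in\N$. For each $\tau$, take $B$ intervals of length $1/(\kappa B\Phi(W_\tau))$, and place all of them consecutively at the start of $[0,1]$. Their total length is at most $\e$. Divide the rest of $[0,1]$ into $B$ equal intervals. This defines $\mathcal P$.

On each interval belonging to $\tau$, let $F$ be an independent copy of the random map $W_\tau\xi_\tau$. On each of the last $B$ intervals, let $F$ be an independent copy of $x\mapsto G_{I_a}(x)(\theta)$, where $(a,\theta)$ is uniform in $\{1,\dots,S\}\times[0,1]$. By \eqref{eq:modular} and \eqref{eq:poisson},
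\[
\E\int_0^1\Phi(\Delta F)=1+O(\e).
\]
This integral is an average of $B$ i.i.d.\ random variables. By \eqref{eq:flat} and \eqref{eq:moments}, their $L_s$-norms for $s=3\log n$ are at most $e^{O_\e(T)}$. The Marcinkiewicz--Zygmund inequality bounds the $L_s$-norm of the deviation of the average from its mean by $e^{O_\e(T)}/\sqrt B$. For a suitable $B=e^{O_\e(T)}$, Markov's inequality shows that this deviation exceeds $\e$ with probability at most $n^{-3}$. A union bound over the pairs completes the proof.
\end{proof}

\subsection{Separation of scales and proof of Theorem \ref{thm:main}}
To remove the restriction on the aspect ratio, we use the familiar device of contracting short distances, together with an average over scales. Let $X\subseteq L_\Phi(E)$ be a set of at most $n$ simple functions with diameter $1$, and put $R_i=n^{-10i}$ for $i\in\mathbb Z$.

\begin{lemma}\label{lem:scales}
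There are $O(1)$-Lipschitz maps $P_i:X\to\operatorname{conv}X$ such that $\|P_i(x)-x\|\le n^2R_i$ for all $x$, and $P_i(x)=P_i(y)$ whenever $\|x-y\|\le R_i/n^2$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the shortest path pseudometric on $X$ for the edge lengths $(\|x-y\|-R_i/n^2)_+$. Then $\|x-y\|-R_i/n\le\varrho(x,y)\le\|x-y\|$. For $r\ge R_i$, define
\[
\mathcal Z_r(x)=\sum_{z\in X}e^{-\varrho(x,z)/r},\qquad \pi_r(x,z)=\frac{e^{-\varrho(x,z)/r}}{\mathcal Z_r(x)},\qquad
\beta_r(x)=\sum_{z\in X}\pi_r(x,z)z,
\]
and let $e_r(x)=\log(\mathcal Z_{2r}(x)/\mathcal Z_r(x))$. Jensen's inequality gives $\sum_z\pi_r(x,z)\varrho(x,z)\le2re_r(x)$. Therefore
\begin{equation}\label{eq:bary}
\sum_z\pi_r(x,z)\|x-z\|\le r\big(1+2e_r(x)\big).
\end{equation}
It follows that
\[
\|\beta_r(x)-\beta_r(y)\|=O\big(1+e_r(x)+e_r(y)\big)\|x-y\| .
\]
For $\|x-y\|>r$ this is the triangle inequality. For $\|x-y\|\le r$ it follows from the bound $|\pi_r(y,z)-\pi_r(x,z)|=O(\|x-y\|/r)\,\pi_r(x,z)$.

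Let $P_i$ be the average of $\beta_r$ over $r=2^sR_i$, where $s$ is an integer in $[0,\log_2n]$. The sum of $e_r(x)$ over these radii telescopes and is at most $\log n$, so $P_i$ is $O(1)$-Lipschitz. The other two properties follow from \eqref{eq:bary} and the definition of $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $a\in\{0,\dots,S-1\}$ and $t\ge-1$, let
\[
D_{a,t}=P_{a+S(t+1)}-P_{a+St},\qquad\eta_{a,t}=R_{a+S(t+1)+2}.
\]
The set $D_{a,t}(X)$ has diameter at most $4n^2R_{a+St}$. A maximal $\eta_{a,t}$-separated subset of it therefore has aspect ratio at most $n^{40S}$. Compose $D_{a,t}$ with a nearest point map onto this subset, and then with the map of Proposition \ref{prop:sample}. We obtain a map $F_{a,t}$ into the $\mathcal P$-measurable functions which factors through $D_{a,t}$ and satisfies
\[
\|F_{a,t}(x)-F_{a,t}(y)\|=(1+O(\e))\|D_{a,t}(x)-D_{a,t}(y)\|+O(\eta_{a,t}).
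\]
Translate these maps so that they vanish at a fixed point of $X$. Then the series $F_a=\sum_{t\ge-1}F_{a,t}$ converges absolutely, and its values are $\mathcal P$-measurable.

Let $d=\|x-y\|\in(R_{m+1},R_m]$, where $m\ge0$. By Lemma \ref{lem:scales}, $P_i(x)-P_i(y)$ vanishes for $i\le m-1$, and it is within $2n^2R_i\le2n^{-8}d$ of $x-y$ for $i\ge m+2$. Thus the terms of $F_a(x)-F_a(y)$ with $a+S(t+1)\le m-1$ vanish, and those with $a+St\ge m+2$ have total norm $O(n^{-8}d)$. At most three terms remain, each of norm $O(d)$. If $a\not\equiv m,m+1\pmod S$, exactly one remains, and its norm is $(1+O(\e))d$.

Hence the modular of $(F_a(x)-F_a(y))/d$ is $O(1)$ for every $a$, and it is $1+O(\e)$ for all but two values of $a$. Define
\[
F(x)\Big(\frac{a+\theta}S\Big)=F_a(x)(\theta),\qquad a\in\{0,\dots,S-1\},\ \theta\in[0,1).
\]
The modular of $(F(x)-F(y))/d$ is the average of these $S$ modulars, so it equals $1+O(\e)$. The functions $F(x)$ are constant on each of $S|\mathcal P|=e^{O_\e(T)}$ fixed intervals, which is the bound \eqref{eq:size}. Rescaling $F$ and $\e$ concludes the proof.
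\end{proof}

\section{Proof of Theorems \ref{thm:lattice} and \ref{thm:seq}}

Both proofs start from the same observation. Let $V$ be a $k$-dimensional subspace of a Banach lattice, let $f_1,\dots,f_k$ be an Auerbach basis of $V$, and put $u=\frac1k\sum_i|f_i|$. Then
\begin{equation}\label{eq:auerbach}
\|u\|\le1\qquad\text{and}\qquad\forall\ x\in V,\quad|x|\le k\|x\|u .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
We use the following facts from \cite[Sections 1.d and 1.f]{LT79}. A Banach lattice either contains the spaces $\ell_\infty^m$ uniformly or is $q$-concave for some $q\in[2,\infty)$. In the second case it has an equivalent lattice norm satisfying
\begin{equation}\label{eq:concave}
\big\|(|x|^q+|y|^q)^{1/q}\big\|^q\ge\|x\|^q+\|y\|^q,
\end{equation}
and it is either superreflexive or contains the spaces $\ell_1^m$ uniformly.

In the first case, all finite metric spaces embed in $Y$ with bounded distortion. The conclusion then follows from Matou\v sek's theorem \cite{Mat96}: for every $D$ there are $c>0$ and arbitrarily large $n$-point metric spaces that do not embed with distortion $D$ in any normed space of dimension less than $n^c$. We may thus assume that \eqref{eq:concave} holds and that $Y$ contains the spaces $\ell_1^m$ uniformly.

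Let $V\subseteq Y$ have dimension $k$, and put $r=1+1/\log(3k)\in(1,2)$. By Kakutani's theorem, the ideal generated by $u$ is lattice isomorphic to a space of continuous functions in which $u$ is the constant $1$. Computing powers in this representation, define $\mathcal N(x)=\||x|^r\|$ for $x\in V$. Then
\begin{equation}\label{eq:N}
(\|x\|/2)^r\le\mathcal N(x)\le e\|x\|^r .
\end{equation}
The upper bound follows from \eqref{eq:auerbach}. The lower bound follows from $|x|\le tu+t^{1-r}|x|^r$ with $t=\|x\|/2$.

For $a,b\in\R$, let $A=\frac12(|a+b|^r+|a-b|^r)$. The two-point inequality of Bonami \cite{Bon70} states that $A^{2/r}\ge a^2+(r-1)b^2$. Since also $A\ge\max\{|a|,|b|\}^r$, we get
\[
A^q\ge|a|^{rq}+(r-1)|b|^{rq}.
\]
Applying this pointwise, and using \eqref{eq:concave} and the triangle inequality, we obtain
\begin{equation}\label{eq:convex}
\forall\ x,h\in V,\qquad\max\{\mathcal N(x+h),\mathcal N(x-h)\}^q\ge\mathcal N(x)^q+(r-1)\mathcal N(h)^q .
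\end{equation}

The $l$-th diamond graph is obtained from one edge of length $1$ by performing the following operation $l$ times: replace each edge $ab$ by two paths $amb$ and $am'b$ whose edges have half its length. It has $n\le2\cdot4^l$ vertices and embeds in $\ell_1$ with bounded distortion \cite{GNRS04}, hence also in $Y$. Suppose that a map $f$ from this graph into $V$ multiplies all distances by factors in $[1,D']$.

Consider an edge $ab$ of length $\lambda$ which is subdivided at some stage, and put $x=(f(b)-f(a))/\lambda$. The points $m$ and $m'$ are at distance $\lambda$. So for one of them, say $m$, the vector $h=(2f(m)-f(a)-f(b))/\lambda$ has norm at least $1$. The normalized increments of $f$ along $am$ and $mb$ are $x+h$ and $x-h$. By \eqref{eq:N} and \eqref{eq:convex}, passing to one of these two edges increases $\mathcal N^q$ by at least $(r-1)4^{-q}$. After $l$ stages we find that
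\[
l(r-1)4^{-q}\le(eD'^2)^q,\qquad\text{that is,}\qquad\log(3k)\ge\frac{l}{(4eD'^2)^q}.
\]
This is the required polynomial lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
We first record some consequences of \eqref{eq:regular}. By monotonicity, the first limit is uniform in $t\in[0,1]$. The ratio $\Phi(2t)/\Phi(t)$ tends to $2^p\le4$ as $t\to0$. It is therefore bounded on $(0,1]$, and $\Phi(t)\ge ct^3$ there for some $c>0$. Finally, the function $\varphi(s)=\|e_1+\dots+e_s\|=1/\Phi^{-1}(1/s)$ satisfies $\sup_s\varphi(s)^p/s=\infty$. Fix $s\in\N$ such that
\begin{equation}\label{eq:s}
\varphi(s)^p>3s(2D)^p .
\end{equation}

For large $m$, index $sm$ distinct basis vectors by $\{1,\dots,s\}\times\{1,\dots,m\}$, and consider the $n=m^s$ points
\[
x_a=\sum_{i=1}^se_{(i,a_i)},\qquad a\in\{1,\dots,m\}^s .
\]
If $a$ and $b$ differ in $j$ places, then $\|x_a-x_b\|=\varphi(2j)$. Suppose that points $y_a$ of a $k$-dimensional subspace $V\subseteq\ell_\Phi$ satisfy
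\[
\|x_a-x_b\|\le\|y_a-y_b\|\le D\|x_a-x_b\| .
\]
After a translation, $\|y_a\|\le R:=2sD$ for all $a$.

Let $\eta\in(0,1/2)$ be small in terms of $\Phi$ and $D$. Define the \emph{color} of $a$ to be the vector obtained by rounding each coordinate of $y_a$ toward zero to a multiple of $\eta$. A color has at most $1/\Phi(\eta/R)$ nonzero coordinates, and each of them has at most $2R/\eta$ possible values. By \eqref{eq:auerbach}, these coordinates lie in the set $\{u\ge\eta/(kR)\}$, whose size is at most $(kR/\eta)^3/c$. Hence there are at most $(2k)^C$ colors, where $C=C(\Phi,D)$.

Erd\H os's box theorem \cite{Erd64} states that every subset of $\{1,\dots,m\}^s$ with at least $C_sm^{s-2^{1-s}}$ elements contains a box $\mathcal Q=\prod_{i=1}^s\{a_i,b_i\}$ with $a_i\ne b_i$ for all $i$. We will show that no box is monochromatic. It follows that $C_s(2k)^C\ge m^{2^{1-s}}$, which proves the theorem.

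Suppose that $\mathcal Q$ is monochromatic. Then $M(j):=\max_{a,b\in\mathcal Q}|y_a(j)-y_b(j)|\le2\eta$ for every $j\in\N$. By the doubling property of $\Phi$ on $(0,1]$,
\[
\sum_j\Phi(M(j))\le\sum_{a,b\in\mathcal Q}\sum_j\Phi\big(|y_a(j)-y_b(j)|\big)\le C',
\]
where $C'$ depends on $\Phi$ and $D$ but not on $\eta$. Define a weighted $\ell_p$ seminorm by
\[
\|z\|_*^p=\sum_{j:\,M(j)>0}\frac{\Phi(M(j))}{M(j)^p}\,|z(j)|^p .
\]
If $\eta$ is small enough, the uniform convergence in \eqref{eq:regular} gives
\[
\forall\ a,b\in\mathcal Q,\ \lambda\ge1,\qquad
\bigg|\sum_j\Phi\Big(\frac{|y_a(j)-y_b(j)|}\lambda\Big)-\frac{\|y_a-y_b\|_*^p}{\lambda^p}\bigg|\le\frac12 .
\]
View $\mathcal Q$ as a discrete cube. Taking $\lambda=2D$ shows that $\|y_a-y_b\|_*^p\le\frac32(2D)^p$ on its edges. Taking $\lambda=\varphi(s)$ shows that $\|y_a-y_b\|_*^p\ge\frac12\varphi(s)^p$ on its diagonals. For $1\le p\le2$, Enflo's inequality \cite{Enf69} says that for any map from an $s$-dimensional cube into $L_p$, the mean $p$-th power of the diagonals is at most $s$ times that of the edges. Thus $\varphi(s)^p\le3s(2D)^p$, contradicting \eqref{eq:s}.
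\end{proof}

\begin{thebibliography}{KLMN05}

\bibitem[Bon70]{Bon70} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier}, 20, 1970.

\bibitem[BC05]{BC05} B.~Brinkman and M.~Charikar. On the impossibility of dimension reduction in $\ell_1$. \emph{J. ACM}, 52, 2005.

\bibitem[Enf69]{Enf69} P.~Enflo. On the nonexistence of uniform homeomorphisms between $L_p$-spaces. \emph{Ark. Mat.}, 8, 1969.

\bibitem[Erd64]{Erd64} P.~Erd\H os. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2, 1964.

\bibitem[Esk21]{Esk21} A.~Eskenazis. $\e$-isometric dimension reduction for incompressible subsets of $\ell_p$. arXiv:2109.06602, 2021.

\bibitem[FRT04]{FRT04} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. System Sci.}, 69, 2004.

\bibitem[GNRS04]{GNRS04} A.~Gupta, I.~Newman, Y.~Rabinovich, and A.~Sinclair. Cuts, trees and $\ell_1$-embeddings of graphs. \emph{Combinatorica}, 24, 2004.

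\bibitem[JL84]{JL84} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.}, 26, 1984.

\bibitem[JN10]{JN10} W.~B. Johnson and A.~Naor. The Johnson--Lindenstrauss lemma almost characterizes Hilbert space, but not quite. \emph{Discrete Comput. Geom.}, 43, 2010.

\bibitem[KP79]{KP79} N.~J. Kalton and N.~T. Peck. Twisted sums of sequence spaces and the three space problem. \emph{Trans. Amer. Math. Soc.}, 255, 1979.

\bibitem[KLMN05]{KLMN05} R.~Krauthgamer, J.~R. Lee, M.~Mendel, and A.~Naor. Measured descent: a new embedding method for finite metrics. \emph{Geom. Funct. Anal.}, 15, 2005.

\bibitem[LN04]{LN04} J.~R. Lee and A.~Naor. Embedding the diamond graph in $L_p$ and dimension reduction in $L_1$. \emph{Geom. Funct. Anal.}, 14, 2004.

\bibitem[LT79]{LT79} J.~Lindenstrauss and L.~Tzafriri. \emph{Classical Banach Spaces II}. Springer, 1979.

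\bibitem[Mat96]{Mat96} J.~Matou\v sek. On the distortion required for embedding finite metric spaces into normed spaces. \emph{Israel J. Math.}, 93, 1996.

\bibitem[Nao18]{Nao18} A.~Naor. Metric dimension reduction: a snapshot of the Ribe program. In \emph{Proceedings of the International Congress of Mathematicians}, 2018.

\bibitem[NPS20]{NPS20} A.~Naor, G.~Pisier, and G.~Schechtman. Impossibility of dimension reduction in the nuclear norm. \emph{Discrete Comput. Geom.}, 63, 2020.

\bibitem[NR26]{NR26} A.~Naor and K.~Ren. A threshold phenomenon for embeddings of Euclidean snowflakes and impossibility of dimension reduction. arXiv:2609.01079, 2026.

\bibitem[OAI26]{OAI26} OpenAI. Subpolynomial dimension reduction in $L_p$. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Pis81]{Pis81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--81.

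\bibitem[RR91]{RR91} M.~M. Rao and Z.~D. Ren. \emph{Theory of Orlicz Spaces}. Marcel Dekker, 1991.

\end{thebibliography}

\end{document}
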